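\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rs}{{\restriction}}

\begin{document}

\title{Cellular objects and compactness at regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regular cardinals at which the analogue of Shelah's singular compactness theorem holds for retracts of cellular objects. Cofibrant objects of locally presentable categories satisfy compactness at $\lambda$ if and only if transversals of families of sets do. For countably presented cells, these are exactly the cardinals at which almost free abelian groups are free. It follows that, over every ring that is not left perfect, almost free non-projective modules occur in the same cardinalities as over the integers, which answers a question of Eklof and Mekler. We also obtain compactness theorems for projective, global and cohomological dimension, and find the dimensions of almost free non-free Lie algebras.
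\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Shelah \cite{S1}, an abelian group of singular cardinality is free as soon as its smaller subgroups are. Beke and Rosick\'y \cite{BR} showed that this is a fact about cell complexes. In a locally finitely presentable category, being built by transfinite attachment of prescribed cells is a compact property at all large enough singular cardinals.

Abelian groups can satisfy compactness at regular cardinals too. They do so at weakly compact cardinals and, in a model of Magidor and Shelah \cite{MS}, at $\aleph_{\omega^2+1}$. They never do at $\aleph_1,\aleph_2,\dots$. The class $\Inc(\ZZ)$ of uncountable cardinals where compactness fails depends on the universe of sets, but Shelah \cite{S2} characterized it in ZFC. A cardinal $\lambda$ belongs to it if and only if some family of $\lambda$ countable sets has no transversal, although all its smaller subfamilies have one.

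Half of this equivalence is very flexible: such families yield almost free objects of many kinds. The other half extracts a family of sets from an almost free group, and its proof uses the structure theory of abelian groups. Whether that half holds for modules over other rings is the first problem in the list of Eklof and Mekler \cite{EM}. We prove it for cell complexes of any kind, up to retracts. Call a retract of a cellular object \textsl{cofibrant}.

\textsl{Regular compactness theorem (countable form):} Let $\lambda\notin\Inc(\ZZ)$ be regular and uncountable. Take any set of countably presented cells in a locally $\aleph_1$-presentable category. Then the colimit of a smooth $\lambda$-chain of $\lambda$-presentable cofibrant objects is cofibrant.

Theorem~\ref{main} allows cells of any bounded size, and it is an equivalence. The maps in the chain are arbitrary. Subobjects of cofibrant objects need not be cofibrant, directed colimits need not be exact, and there is no bound on the size of the language. Thus the theorem applies to filtered modules, to combinatorial model categories and to $C^*$-algebras. It also applies over rings of cardinality $\lambda$ or more, which is what the consequences for homological dimension require.

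The proof replaces subobjects by parts of a presentation, and studies the partial solutions of a single lifting problem. A partial solution can be extended, cut down, and then extended in another direction. This takes the place of the theorem that subgroups of free abelian groups are free. The surrounding combinatorics adapts ideas of Shelah, Hill and Davies; details of what is borrowed are given at the end of section~\ref{families}.

\section{The main theorem}

Throughout, $\nu$ is an infinite cardinal and $\lambda>\nu$ is regular. A set is \textsl{small} if its cardinality is at most $\nu$. A chain is \textsl{smooth} if it is continuous at limit ordinals, and \textsl{club} means closed unbounded set.

\begin{defn}
A \textsl{transversal} of a family of sets is an injective choice function. $\PT(\lambda,\nu^+)$ is the statement that a family of at most $\lambda$ small sets has a transversal whenever all its subfamilies of cardinality less than $\lambda$ do.
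\end{defn}

Let $\X$ be a set of morphisms in a locally presentable category. A morphism is \textsl{$\X$-cellular} if it is a transfinite composite of pushouts of members of $\X$. It is an \textsl{$\X$-cofibration} if it is a retract of an $\X$-cellular morphism. Equivalently, it has the left lifting property against every morphism that has the right lifting property against $\X$. An object $X$ is cellular, or cofibrant, if $0\to X$ is cellular, or a cofibration.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] $\PT(\lambda,\nu^+)$ holds.
\item[(ii)] Let $\K$ be any locally $\nu^+$-presentable category and $\X$ any set of morphisms between $\nu^+$-presentable objects. Then the colimit of every smooth $\lambda$-chain of $\lambda$-presentable $\X$-cofibrant objects is $\X$-cofibrant.
\item[(iii)] For all such $\K$ and $\X$, the colimit in $\K^{\to}$ of every smooth $\lambda$-chain of $\X$-cofibrations between $\lambda$-presentable objects is an $\X$-cofibration.
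\end{itemize}
\end{thm}

\begin{example}
Retracts cannot be avoided. Let $k$ be a field and $\lambda=\kappa^+$. The module $k^{(\lambda)}\times k^{(\kappa)}$ over $k\times k$ is the union of a smooth chain of free modules of rank $\kappa$, but it is not free. So (ii), with `cellular' in place of `cofibrant', fails at every successor cardinal.
\end{example}

\begin{example}\label{transversal}
Having a transversal is a case of being cofibrant. Let $\K$ be the presheaf category whose objects are pairs of sets $(I,V)$ with maps $v_\xi:I\to V$, $\xi<\nu$. Such an object describes the family $s_i=\{v_\xi(i)\mid\xi<\nu\}$. Let $\X$ consist of the inclusions $(I,V)\subseteq(I',V')$ of small objects for which $(s_i)_{i\in I'\setminus I}$ has a transversal with values in $V'\setminus V$.

Cellular objects have transversals, hence so do their subobjects and retracts. Conversely, given a transversal $t$, consider the subobjects that contain $i$ whenever they contain $t(i)$. They are closed under unions and intersections, and the small ones cover $(I,V)$. Adding the small ones one at a time shows that $(I,V)$ is cellular.

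Given a family $(s_i)_{i<\lambda}$ whose smaller subfamilies have transversals, consider the chain $(\alpha,\bigcup_{i<\alpha}s_i)$, $\alpha<\lambda$. It shows that (ii) implies (i).
\end{example}

The work lies in proving (ii) from (i). Section~\ref{prelim} sets up a combinatorial form of the problem. Section~\ref{trees} turns a counterexample into a family of small sets without a transversal, and section~\ref{families} shows that its smaller subfamilies have transversals. Section~\ref{cellular} returns to categories and gives the applications.

\section{Preliminaries on extension systems}\label{prelim}

\subsection{Sections and bases}

\begin{defn}
An \textsl{extension system} is a poset $(E,\preceq)$ in which every set $\dn e=\{d\mid d\preceq e\}$ is small, together with a set of \textsl{admissible} functions on each $\dn e$. Downward closed subsets of $E$ will be called \textsl{closed}. A \textsl{section} over a closed set $A$ is a function on $A$ whose restriction to $\dn e$ is admissible for every $e\in A$.
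\end{defn}

Sections can be restricted to closed subsets, and compatible sections can be glued. For closed $A\subseteq B$, write $A\leq B$ if every section over $A$ extends to $B$. This relation is transitive, also along smooth chains. By gluing,
\begin{equation}\label{glue}
A\cap B\leq B\quad\text{implies}\quad A\leq A\cup B.
\end{equation}

\begin{defn}
Let $A\subseteq B$ be closed. A \textsl{basis of $B$ over $A$} is a well-ordered sequence $(M_i)$ of small closed sets such that $B=A\cup\bigcup_iM_i$ and
\[ M_i\cap\Big(A\cup\bigcup_{j<i}M_j\Big)\leq M_i\qquad\text{for all }i. \]
If there is a basis, we say that $B$ is \textsl{free over $A$} and write $A\lhd B$. A closed set is \textsl{free} if it is free over $\varnothing$.
\end{defn}

The next lemma is immediate from the definitions and \eqref{glue}.

\begin{lemma}\label{basic}
\textup{(a)} $A\lhd B$ implies $A\leq B$, and the converse holds if $B$ is small.

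\textup{(b)} $A\cap B\lhd B$ implies $A\lhd A\cup B$.

\textup{(c)} If $(A_i)$ is a smooth chain with $A_i\lhd A_{i+1}$ for all $i$, then $A_0\lhd\bigcup_iA_i$. A basis is obtained by concatenation.
\end{lemma}

Let $(M_i)$ be a basis of $B$ over $A$, and put $N_i=M_i\setminus(A\cup\bigcup_{j<i}M_j)$. A closed set $H\subseteq E$ is \textsl{adapted} to the basis if it contains $M_i$ whenever it meets $N_i$. Unions and intersections of adapted sets are adapted. The following is a form of Hill's lemma \cite{Hi}.

\begin{lemma}\label{hill}
If $H$ and $H'$ are adapted to a basis of $B$ over $A$, then
\[ (A\cup H)\cap B\cap H'\lhd B\cap H'. \]
\end{lemma}

\begin{proof}
The sets $N_i$ partition $B\setminus A$. By adaptedness, $(B\cap H')\setminus(A\cup H)$ is the union of certain non-empty $N_i$, say for $i\in J$. Let $i\in J$. Then $M_i\subseteq B\cap H'$. Each point of $M_i\setminus N_i$ lies in $A\cup H$, or in some $M_j$ with $j\in J$ and $j<i$. No point of $N_i$ does. So $(M_i)_{i\in J}$ is the required basis.
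\end{proof}

\subsection{Singular cardinals}
A family $\LL$ of closed subsets of a closed set $D$ is \textsl{rich} if it is closed under unions and intersections, and its small members cover $D$. Then every $Z\subseteq D$ lies in a member of cardinality at most $|Z|+\nu$. For example, given finitely many bases whose members lie in $D$, the closed subsets of $D$ adapted to all of them form a rich family.

We need singular compactness in this setting. The proof is Shelah's, in the form given by Hodges \cite{H}.

\begin{prop}\label{singular}
Let $A\subseteq D$ be closed, let $\mu=|D|>\nu$ be singular, and let $\LL$ be rich on $D$. If $A\cap H\lhd H$ for all $H\in\LL$ with $|H|<\mu$, then $A\lhd D$.
\end{prop}

\begin{proof}
For $\nu\leq\kappa<\mu$ consider the following game. In round $n<\omega$, Player I picks $Z^n\subseteq D$ of cardinality at most $\kappa$. Player II must answer with $H^n\in\LL$ of cardinality at most $\kappa$ such that $Z^n\cup H^{n-1}\subseteq H^n$ and $A\cup H^{n-1}\lhd A\cup H^n$. Here $H^{-1}=\varnothing$. Player II wins if she can always move.

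Suppose that Player I has a winning strategy. Build a smooth chain $(G_\xi)_{\xi<\kappa^+}$ of members of $\LL$ of cardinality at most $\kappa$, such that $G_{\xi+1}$ contains his replies to all finite sequences from $\{G_\zeta\mid\zeta\leq\xi\}$. Its union $G$ has a basis over $A\cap G$, and $G_\xi$ is adapted to this basis for a club of $\xi$. By Lemmas~\ref{hill} and \ref{basic}(b), Player II defeats the strategy by playing along the non-zero members of that club. Since the game is closed, it follows that Player II has a winning strategy.

Let $\theta$ be the cofinality of $\mu$. Choose an increasing continuous sequence of cardinals $(\mu_i)_{i<\theta}$ with limit $\mu$ and $\mu_0\geq\theta+\nu$. Play the games for all $\kappa=\mu_i$ at once, with Player II following her winning strategies. After round $n$, enumerate her move in game $i$ as $H_i^n=\{h_i^n(\xi)\mid\xi<\mu_i\}$. Also choose a basis $b_i^n$ of $A\cup H_i^n$ over $A$ that continues the one from the previous round. Player I starts with non-empty sets $Z_i^0$ covering $D$. Thereafter he puts into $Z_i^{n+1}$
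\begin{itemize}
\item all $h_j^n(\xi)$ with $j<\theta$ and $\xi<\min(\mu_i,\mu_j)$;
\item a superset of $H_i^n$ adapted to $b_{i+1}^n$.
\end{itemize}
The first clause makes the sets $H_i=\bigcup_nH_i^n$ a smooth chain, whose union is $D$. The second makes $H_i$ adapted to the basis $\bigcup_nb_{i+1}^n$ of $A\cup H_{i+1}$ over $A$. Hence $A\cup H_i\lhd A\cup H_{i+1}$. Since also $A\lhd A\cup H_0$, Lemma~\ref{basic}(c) applies.
\end{proof}

\subsection{Passing to a subchain}

\begin{lemma}\label{thin}
Let $\kappa$ be regular and uncountable. Suppose that some pairs $\xi<\zeta<\kappa$ are marked, and that every club contains a marked pair. Then every club $C_0$ contains a club whose increasing enumeration $(c_\xi)$ has $(c_\xi,c_{\xi+1})$ marked for stationarily many $\xi$.
\end{lemma}

\begin{proof}
The set $S$ of those $\xi\in C_0$ that form a marked pair with some larger $g(\xi)\in C_0$ is stationary. Let $C_1\subseteq C_0$ be a club of ordinals closed under $g$. Then $C_1\cup g(S\cap C_1)$ is a club in which $g(\xi)$ is the successor of $\xi$, for each $\xi\in S\cap C_1$. Its enumeration has a club of fixed points.
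\end{proof}

\section{Trees of obstructions}\label{trees}

This section and the next prove the combinatorial form of the main theorem.

\begin{thm}\label{comb}
Assume $\PT(\lambda,\nu^+)$. In any extension system, the union of a smooth chain $(X_\alpha)_{\alpha<\lambda}$ of free closed sets of cardinality less than $\lambda$ is free.
\end{thm}

Suppose that the union $X$ is not free. Then the chain is not eventually constant, so $|X|=\lambda$. Fix a basis $b_\alpha$ of each $X_\alpha$. For $\alpha<\beta$, let $\LL_{\alpha,\beta}$ be the rich family of closed subsets of $X_\beta$ adapted to both $b_\alpha$ and $b_\beta$. Put
\[ \mu(\alpha,\beta)=\min\{\,|H|+\nu\mid H\in\LL_{\alpha,\beta}\text{ is not free over }X_\alpha\cap H\,\}, \]
with the value $\lambda$ if there is no such $H$. Write $\mu_\alpha=\mu(\alpha,\alpha+1)$.

\begin{lemma}\label{monotone}
After restricting the chain to a club and reindexing, there is a stationary $S\subseteq\lambda$ such that $\mu_\alpha<\lambda$ and $\mu_\alpha\leq\mu_\beta$ whenever $\alpha\in S$ and $\alpha<\beta<\lambda$.
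\end{lemma}

\begin{proof}
Suppose first that, for some cardinal $\kappa<\lambda$, every club contains a pair with $\mu(\alpha,\beta)\leq\kappa$. Take the least such $\kappa$. Intersecting fewer than $\lambda$ clubs gives a club $C_0$ on which $\mu\geq\kappa$. Now apply Lemma~\ref{thin}, marking the pairs with $\mu\leq\kappa$.

Ot\-her\-wise, a diagonal intersection gives a club $C_0$ such that $\mu(\beta,\gamma)\geq|\beta|\geq|X_\beta|+\nu$ for all $\beta<\gamma$ in $C_0$. Mark the pairs with $\mu<\lambda$. Every club contains one, by Lemma~\ref{basic}(c). After applying Lemma~\ref{thin}, we have $\mu_\alpha\leq|X_{\alpha+1}|+\nu\leq\mu_\beta$ whenever $(\alpha,\alpha+1)$ is marked and $\alpha<\beta$.
\end{proof}

We now follow the failure of freeness down to small sets. The result is a version of Shelah's $\lambda$-systems \cite{S2}. We write $\rho\xi$ for the sequence $\rho$ followed by $\xi$.

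\begin{prop}\label{tree}
There is a tree $T$ of finite sequences of ordinals, without infinite branches, together with closed sets $A_\rho\subseteq D_\rho$ for $\rho\in T$, such that:
\begin{itemize}
\item[(a)] $D_\rho$ is not free over $A_\rho$, and $D_\rho$ is small if $\rho$ is a leaf.
\item[(b)] If $\rho$ is not a leaf, then $\lambda_\rho=|D_\rho|$ is regular and greater than $\nu$. The set $D_\rho$ is the union of a smooth chain $(D_{\rho,\xi})_{\xi<\lambda_\rho}$ of smaller closed sets, and $\{\xi\mid\rho\xi\in T\}$ is a stationary subset of $\lambda_\rho$.
\item[(c)] $D_{\rho\xi}\subseteq D_{\rho,\xi+1}$ and $A_{\rho\xi}=(A_\rho\cup D_{\rho,\xi})\cap D_{\rho\xi}$.
\item[(d)] $A_\varnothing=\varnothing$ and $D_{\varnothing,\alpha}=X_\alpha$. If $\rho$ begins with $\alpha$, then $\alpha\in S$, $D_\rho\in\LL_{\alpha,\alpha+1}$ and $|D_\rho|\leq\mu_\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
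Fix $\alpha\in S$ and let $\LL=\LL_{\alpha,\alpha+1}$. We construct $\langle\alpha\rangle$ and the nodes above it. Each $D_{\rho\xi}$ is chosen of least cardinality among the members of $\LL$ inside $D_{\rho,\xi+1}$ that are not free over their intersection with $A_\rho\cup D_{\rho,\xi}$. For $\langle\alpha\rangle$ itself there is such a member of cardinality at most $\mu_\alpha$.

Suppose that $D_\rho$ has been chosen in this way. If it is small, $\rho$ is a leaf. If not, its cardinality is regular, by minimality and Prop.~\ref{singular}. Write it as the union of a smooth chain of smaller sets $D_{\rho,\xi}\in\LL$. By minimality, $A_\rho\lhd A_\rho\cup D_{\rho,\xi}$ for all $\xi$. Mark $\xi<\zeta$ if $D_{\rho,\zeta}$ is not free over its intersection with $A_\rho\cup D_{\rho,\xi}$. Every club contains a marked pair, since otherwise $A_\rho\lhd D_\rho$ by Lemma~\ref{basic}. By Lemma~\ref{thin} we may assume that $(\xi,\xi+1)$ is marked for stationarily many $\xi$. These $\xi$ give the successors of $\rho$.

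The cardinals $\lambda_\rho$ decrease along branches, so all branches are finite.
\end{proof}

For a leaf $\eta$ of length $n$ and for $m<n$, put $B_\eta^m=D_\eta\cap D_{\eta\rs m,\,\eta(m)}$. By (c),
\begin{equation}\label{base}
A_\eta=\bigcup_{m<n}B_\eta^m.
\end{equation}
The family of small sets that we associate with $X$ is indexed by the leaves:
\[ s_\eta=\{(\eta\rs m,u)\mid m<n,\ u\text{ a finite subset of }B_\eta^m\}. \]

\begin{lemma}\label{nochoice}
The family $(s_\eta)$ has no choice function with small fibers.
\end{lemma}

\begin{proof}
Let $\varphi$ be one, and let $\rho$ be a node of length $m$ that is not a leaf. For $\beta<\lambda_\rho$, fewer than $\lambda_\rho$ leaves $\eta$ have $\varphi(\eta)=(\rho,u)$ with $u\subseteq D_{\rho,\beta}$. So their coordinates $\eta(m)$ lie below some $g(\beta)<\lambda_\rho$. Choose a limit ordinal $\xi$ closed under $g$ with $\rho\xi\in T$. Every finite subset of $D_{\rho,\xi}$ lies in some $D_{\rho,\beta}$ with $\beta<\xi$. Hence no leaf $\eta$ extending $\rho\xi$ has $\varphi(\eta)$ of the form $(\rho,u)$.

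Starting at the root and repeating this step, we reach a leaf at which $\varphi$ has no possible value.
\end{proof}

\section{From obstructions to transversals}\label{families}

Fix $\gamma<\lambda$. We will show that the leaves with $\eta(0)<\gamma$ do admit a choice function with small fibers.

Let $\chi$ be a large regular cardinal and $<^*$ a well-ordering of $H(\chi)$. By a \textsl{model} we mean an elementary submodel $Q$ of $(H(\chi),\in,<^*)$ such that
\begin{itemize}
\item $\nu\leq|Q|<\lambda$, and the cardinal $|Q|$ is a subset of $Q$;
\item $\nu$, $\gamma$, the extension system, the sequence $(X_\alpha,b_\alpha)_{\alpha<\lambda}$ and the tree with all its data are elements of $Q$.
\end{itemize}
Small elements of a model are subsets of it. Therefore $Q\cap E$ is closed, and it is adapted to every basis that belongs to $Q$. Note also that
\begin{equation}\label{rank}
\text{if }Q\text{ meets }X_{\beta+1}\setminus X_\beta,\text{ then }\beta\in Q,
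\end{equation}
because $\beta$ is definable from any point of that set.

A \textsl{nest} is a finite, possibly empty, sequence of models $Q_1,\dots,Q_r$ such that $Q_k\in Q_l$ and $|Q_k|\geq|Q_l|$ for $k<l$.

\subsection{Extending sections along a nest}

\begin{lemma}\label{raise}
Let $\alpha\in S$, and let $Z$ be the union of a nest of models of cardinality less than $\mu_\alpha$. Then $Z\cap X_{\alpha+1}\leq Z\cap X_\delta$ whenever $\alpha<\delta<\lambda$.
\end{lemma}

\begin{proof}
It suffices to prove $Z\cap X_\beta\leq Z\cap X_{\beta+1}$ for $\beta>\alpha$. By \eqref{rank} and \eqref{glue}, we may discard the models that do not contain $\beta$. Call the remaining ones $Q_1,\dots,Q_r$, and put $Z_k=\bigcup_{l>k}Q_l$, so that now $Z=Z_0$.

The set $Q_k\cap X_{\beta+1}$ belongs to $\LL_{\beta,\beta+1}$, and $|Q_k|<\mu_\alpha\leq\mu_\beta$. So it is free over $Q_k\cap X_\beta$. The $<^*$-least basis belongs to $Q_l$ for every $l>k$, so $Z_k\cap E$ is adapted to it. Lemma~\ref{hill} gives
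\[ (X_\beta\cup Z_k)\cap Q_k\cap X_{\beta+1}\leq Q_k\cap X_{\beta+1}. \]
By \eqref{glue},
\[ (Z\cap X_\beta)\cup(Z_k\cap X_{\beta+1})\leq(Z\cap X_\beta)\cup(Z_{k-1}\cap X_{\beta+1}). \]
Compose these relations for $k=r,\dots,1$.
\end{proof}

The next proposition is the central step. It is where the bases $b_\delta$ for $\delta>\eta(0)+1$ are used.

\begin{prop}\label{key}
Let $Q_1,\dots,Q_r$ be a nest. Let $\eta$ be a leaf with $\eta(0)<\gamma$ that belongs to no $Q_k$. Then $s_\eta\not\subseteq Q_1\cup\dots\cup Q_r$.
\end{prop}

\begin{proof}
Put $\alpha=\eta(0)$ and $M=D_\eta$. We begin with two observations.

First, $M\cap Q_k\subseteq A_\eta$ for every $k$. Indeed, let $m$ be least with $\xi=\eta(m)\notin Q_k$, so that $\rho=\eta\rs m\in Q_k$. The ordinal $\xi$ is definable from $\rho$ and any point of $D_{\rho,\xi+1}\setminus D_{\rho,\xi}$, so $Q_k$ contains no such point. As $M\subseteq D_{\rho,\xi+1}$, we get $M\cap Q_k\subseteq B_\eta^m$.

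Second, if $\alpha\in Q_k$ then $|Q_k|<\mu_\alpha$. Otherwise $\mu_\alpha\subseteq Q_k$. All further coordinates of $\eta$ are less than $\mu_\alpha$, so we would have $\eta\in Q_k$.

Now suppose that $s_\eta\subseteq\bigcup_kQ_k$. A model that contains $(\eta\rs m,u)$ also contains $(\eta\rs m,u')$ for all $u'\subseteq u$. As there are only finitely many models, for each $m$ a single one contains all the pairs $(\eta\rs m,u)$ in $s_\eta$. That model includes $B_\eta^m$, and it contains $\alpha$ if $m>0$. Let $Q$ be such a model for $m=0$, and put
\[ Z=\bigcup\{Q_k\mid\alpha\in Q_k\},\qquad Y=Q\cup Z. \]
Then $A_\eta\subseteq Y$ by \eqref{base}. We will extend an arbitrary section $f$ over $A_\eta$ to $M$. Since $M$ is small, this contradicts Prop.~\ref{tree}(a).

\textsl{Step 1: extension to $Y\cap X_{\alpha+1}$.}
Both $M$ and $Z\cap E$ are adapted to $b_\alpha$ and to $b_{\alpha+1}$. By Lemma~\ref{hill},
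\[ M\cap Z\leq Z\cap X_{\alpha+1}\qquad\text{and}\qquad(M\cup Z)\cap X_\alpha\leq X_\alpha. \]
The first observation gives $A_\eta\cap Z=M\cap Z$, so $f$ extends to $A_\eta\cup(Z\cap X_{\alpha+1})$. This set meets $X_\alpha$ in $(M\cup Z)\cap X_\alpha$, because $M\cap X_\alpha=B^0_\eta\subseteq A_\eta$. So $f$ extends further to $X_\alpha\cup(Z\cap X_{\alpha+1})$. Either $Q\subseteq Z$, or $\alpha\notin Q$ and $Q\cap X_{\alpha+1}\subseteq X_\alpha$. In both cases we can restrict to $Y\cap X_{\alpha+1}$, and the result still extends $f$.

\textsl{Step 2: extension to $Y\cap X_\delta$.}
We find $\delta$ with $\alpha<\delta\leq\gamma$ that belongs to each of the models making up $Y$ and satisfies $Y\cap X_{\alpha+1}\leq Y\cap X_\delta$.

If $|Q|<\mu_\alpha$, take $\delta=\gamma$. By the second observation, Lemma~\ref{raise} applies to $Y$.

If $|Q|\geq\mu_\alpha$, then $\alpha\notin Q$. Moreover $Q$ is larger than each model making up $Z$, so it comes earlier in the nest and is an element of each of them. Let $\delta$ be the least ordinal in $Q$ above $\alpha$; it exists since $\gamma\in Q$. Being definable from $Q$ and $\alpha$, it belongs to each model making up $Z$. By \eqref{rank}, $Q\cap X_\delta\subseteq X_\alpha$. So the required relation follows from Lemma~\ref{raise} for $Z$, together with \eqref{glue}.

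\textsl{Step 3: extension to $M$.}
By the choice of $\delta$, the set $Y\cap E$ is adapted to $b_\delta$. Hence $Y\cap X_\delta\leq X_\delta$. So $f$ extends to $X_\delta$, which includes $M$.
\end{proof}

\subsection{The choice function}

\begin{lemma}\label{choice}
Let $Q_1,\dots,Q_r$ be a nest, and let $W$ be a set of leaves $\eta$ with $\eta(0)<\gamma$ that is disjoint from every $Q_k$. If $r>0$, assume $|W|\leq|Q_r|$. Then $(s_\eta)_{\eta\in W}$ has a choice function with small fibers and with no value in any $Q_k$.
\end{lemma}

\begin{proof}
Use induction on $\kappa=|W|$, for all nests at once. If $W$ is small, apply Prop.~\ref{key} to each of its elements.

Otherwise cover $W$ by a smooth chain of models $(R_\xi)_{\xi<\kappa}$ with $Q_1,\dots,Q_r\in R_0$, $\xi\subseteq R_\xi$ and $|R_\xi|=|\xi|+\nu$. Apply the induction hypothesis to $W\cap R_0$ with the given nest. Apply it also to each $W\cap(R_{\xi+1}\setminus R_\xi)$, with the nest $Q_1,\dots,Q_r,R_\xi$. A model that contains $\eta$ includes $s_\eta$. So the resulting functions take their values in the pairwise disjoint sets $R_0$ and $R_{\xi+1}\setminus R_\xi$. Their union has small fibers.
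\end{proof}

\begin{proof}[Proof of Theorem~\ref{comb}]
A family $(s_\eta)$ has a choice function with small fibers if and only if $(s_\eta\times\nu)$ has a transversal. The tree has $\lambda$ leaves, and on any smaller set of leaves $\eta(0)$ is bounded by some $\gamma<\lambda$. By Lemma~\ref{choice} for the empty nest, all subfamilies of $(s_\eta\times\nu)$ of cardinality less than $\lambda$ have transversals. By Lemma~\ref{nochoice} the whole family has none. This contradicts $\PT(\lambda,\nu^+)$.
\end{proof}

\subsection{Comparison with earlier work}
The plan of passing from an almost free object to a tree of stationary sets, and from there to a family of sets, is that of \cite{S2}. So is the argument of Lemma~\ref{nochoice}. The induction in Lemma~\ref{choice} is the method of Davies trees; see \cite{SS}. The new ingredients are the normalization in Lemma~\ref{monotone} and the extension argument of Lemma~\ref{raise} and Prop.~\ref{key}, which uses no algebra.

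Compactness at a regular cardinal has been derived for general notions of freeness from large cardinals, and from the reflection principle of Magidor and Shelah \cite{MS}. For recent results of the former kind on almost projective modules, see Calderoni and Yanowitz \cite{CY}. By Example~\ref{transversal}, our hypothesis is necessary as well as sufficient. Mekler and Shelah \cite{MeS} consider the related problem of relating essentially non-free algebras in a variety to families of countable sets.

\section{Cellular version}\label{cellular}

\subsection{Presentations}
Let $\K$ be locally $\nu^+$-presentable. A \textsl{cell} is any morphism between $\nu^+$-presentable objects. A \textsl{presentation} consists of an ordinal $E$ and a smooth chain $(P_e)_{e\leq E}$ starting at $0$, in which each $P_e\to P_{e+1}$ is given as a pushout of a cell $g_e:S_e\to T_e$. The next lemma is a variant of the fat small object argument of \cite{MRV}.

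\begin{lemma}\label{sub}
For any presentation there is a partial order $\preceq$ on $E$, contained in the usual order and with all $\dn e$ small, and a functor $P$ from closed sets to $\K$ that extends the given chain and has these properties.
\begin{itemize}
\item[(a)] Morphisms $P(U)\to Y$ correspond naturally to families $(y_e:T_e\to Y)_{e\in U}$ that satisfy one equation for each $e\in U$. That equation involves only the $y_d$ with $d\preceq e$.
\item[(b)] For $U\subseteq V$, the map $P(U)\to P(V)$ is obtained by attaching the cells $g_e$, $e\in V\setminus U$.
\item[(c)] $P(U)$ is the $\nu^+$-directed colimit of the $P(V)$ with $V\subseteq U$ small.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that this has been done for the ordinals less than $e$. By (c), the attaching map $S_e\to P_e$ factors through some $a_e:S_e\to P(U_e)$, where $U_e\subseteq e$ is small and closed. Put $\dn e=U_e\cup\{e\}$. The equation for $e$ is $y_eg_e=ya_e$, where $y:P(U_e)\to Y$ corresponds to $(y_d)_{d\in U_e}$. For closed $U$, define $P(U)$ by attaching the cells indexed by $U$ in increasing order. It has the universal property (a), from which (b) and (c) follow.
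\end{proof}

\begin{lemma}\label{few}
Every morphism between $\lambda$-presentable objects is obtained by attaching fewer than $\lambda$ cells.
\end{lemma}

\begin{proof}
A $\lambda$-presentable object $W$ is a retract of a $\lambda$-small colimit $W'$ of $\nu^+$-presentable objects. In particular, it receives a jointly epimorphic family of fewer than $\lambda$ maps from $\nu^+$-presentable objects $S_j$. So the coequalizer of any pair of maps with domain $W$ is obtained by attaching the cells $S_j\sqcup S_j\to S_j$.

Now $W'$ is a coequalizer of two maps between $\lambda$-small coproducts of $\nu^+$-presentable objects, and $W$ is the coequalizer of the identity and an idempotent of $W'$. This settles the case of $0\to W$. A general morphism $V\to W$ is the coproduct injection $V\to V\sqcup W$, followed by the coequalizer of two maps with domain $V$.
\end{proof}

Fix a set of cells $\X$. The cells of a presentation need not belong to $\X$, but any presentation of a cofibrant object can be organized into cofibrations.

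\begin{lemma}\label{retract}
Let $B$ be closed and $P(B)$ be $\X$-cofibrant. Then $B$ is the union of a well-ordered sequence of small closed sets $M_i$ such that each map $P(M_i\cap\bigcup_{j<i}M_j)\to P(M_i)$ is an $\X$-cofibration.
\end{lemma}

\begin{proof}
Choose a presentation $(E',P')$ with cells from $\X$, and maps $u:P(B)\to P'(E')$ and $r:P'(E')\to P(B)$ with $ru=1$.

By induction on $e\in B$, choose a small closed $F(e)\subseteq E'$ that includes $F(d)$ for $d\prec e$, and a factorization $T_e\to P'(F(e))$ of the $e$-th component of $u$. Since $S_e$ is $\nu^+$-presentable, we can take $F(e)$ so large that these factorizations satisfy the equation for $e$ in $P'(F(e))$. In the same way choose small closed sets $G(d)\subseteq B$, $d\in E'$, and factorizations of the components of $r$. Finally, for $e\in B$ choose a small closed $V(e)\subseteq B$ that includes $\dn e$ and all $G(d)$ with $d\in F(e)$. Since $ru=1$, we can take it so large that the composite $T_e\to P'(F(e))\to P(V(e))$ is the canonical map.

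Call a pair of closed sets $H\subseteq B$, $H'\subseteq E'$ \textsl{matched} if $F(e)\subseteq H'$ and $V(e)\subseteq H$ for all $e\in H$, and $G(d)\subseteq H$ for all $d\in H'$. Our choices make $P(H)$ a retract of $P'(H')$, naturally in the matched pair. So for an inclusion of matched pairs, $P(H_1)\to P(H_2)$ is a retract of the $\X$-cellular map $P'(H_1')\to P'(H_2')$.

Matched pairs are closed under unions and intersections, and each $e\in B$ lies in a pair of small sets that is matched. Enumerate such pairs, and let the $M_i$ be their first components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i), and let $X$ be the colimit of a chain $(X_\alpha)$ as in (ii). By Lemma~\ref{few}, $X$ has a presentation $E$ with a smooth chain of initial segments $E_\alpha$ such that $|E_\alpha|<\lambda$, $E=\bigcup_\alpha E_\alpha$ and $P(E_\alpha)=X_\alpha$.

Let $p:Y\to Z$ have the right lifting property against $\X$, and let $x:X\to Z$. Call a family $(y_d)_{d\preceq e}$ admissible if it defines a lift along $p$ of the composite $P(\dn e)\to X\to Z$. This makes $E$ an extension system. By Lemma~\ref{sub}(a), its sections over $U$ are the lifts of $P(U)\to X\to Z$. Consequently $U\leq V$ whenever $P(U)\to P(V)$ is an $\X$-cofibration. By Lemma~\ref{retract}, every $E_\alpha$ is free. By Theorem~\ref{comb}, $E$ is free, so the empty section extends to $E$. Thus $x$ lifts along $p$, which proves (ii).

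Assume (ii), and let $A\to B$ be the colimit of a chain $(A_\alpha\to B_\alpha)$ as in (iii). The category $A\downarrow\K$ is locally $\nu^+$-presentable \cite{AR}. Its cofibrant objects with respect to the cells $A\sqcup g$, $g\in\X$, are the $\X$-cofibrations with domain $A$. The pushouts $A\to A\sqcup_{A_\alpha}B_\alpha$ form a smooth chain of $\lambda$-presentable cofibrant objects there, with colimit $A\to B$. This proves (iii).

Clearly (iii) implies (ii), and (ii) implies (i) by Example~\ref{transversal}.
\end{proof}

\subsection{Countable cells}
From now on $\nu=\aleph_0$, so $\lambda$ is any regular uncountable cardinal. We use the following result of Shelah \cite{S2}; see also \cite[VII.3 and VII.3A]{EM}.

\begin{thm}[Shelah]\label{shelah}
We have $\lambda\in\Inc(\ZZ)$ if and only if $\PT(\lambda,\aleph_1)$ fails. In that case there is a family $(s_\eta)_{\eta<\lambda}$ of countably infinite sets such that
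\begin{itemize}
\item[(a)] every subfamily of cardinality less than $\lambda$ can be well-ordered so that no member is covered by the earlier ones;
\item[(b)] there is no choice function with countable fibers.
\end{itemize}
\end{thm}

Here (a) is part of the reshuffling property. Part (b) holds for every family based on a $\lambda$-system, by the argument of Lemma~\ref{nochoice}.

So no notion of cofibrancy with countable cells is incompact outside $\Inc(\ZZ)$. For modules, a single bad countable chain produces incompactness throughout $\Inc(\ZZ)$. The construction below adapts Shelah's for abelian groups.

\begin{thm}\label{modules}
Let $\X$ be a set of homomorphisms between countably presented modules over any ring. Suppose that some chain $A_0\to A_1\to\cdots$ of countably presented $\X$-cofibrant modules has a colimit $L$ that is not $\X$-cofibrant. Then the following are equivalent.
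\begin{itemize}
\item[(1)] $\lambda\in\Inc(\ZZ)$.
\item[(2)] Some smooth $\lambda$-chain of $\lambda$-presentable $\X$-cofibrant modules has a colimit that is not $\X$-cofibrant.
\end{itemize}
In \textup{(2)} one may require that the maps are injective and that each module in the chain is a direct sum of copies of the $A_j$.
\end{thm}

\begin{proof}
Theorems~\ref{main} and \ref{shelah} show that (2) implies (1).

Assume (1), and take a family as in Theorem~\ref{shelah}. Enumerate $s_\eta$ without repetition as $y_{\eta,0},y_{\eta,1},\dots$. Let $t_j:A_j\to A_{j+1}$ be the given maps, and let $N=\bigoplus_jA_j$. The map $\tau:N\to N$ given on $A_j$ by $a\mapsto a-t_ja$ is injective, with cokernel $L$. Take a copy $N_y$ of $N$ for each $y\in\bigcup_\eta s_\eta$ and a copy $N_\eta$ for each $\eta$. Let $X$ be their direct sum modulo the relations
\begin{equation}\label{relations}
(\tau a)_\eta=\sum_{i\leq j}a_{y_{\eta,i}}\qquad(\eta<\lambda,\ j<\omega,\ a\in A_j).
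\end{equation}
This is a presentation with a cell $0\to N$ for each $y$ and a cell $\tau$ for each $\eta$. We may take $\dn y=\{y\}$ and $\dn\eta=\{\eta\}\cup s_\eta$. The modules $X_\alpha=P(\bigcup_{\eta<\alpha}\dn\eta)$ form a smooth chain of $\lambda$-presentable submodules with union $X$.

To see that $X_\alpha$ is a sum of copies of the $A_j$, adjoin the $\eta<\alpha$ in the order given by (a). At stage $\eta$, some $y=y_{\eta,k}$ is new. First adjoin the other new points of $s_\eta$, each of which adds a summand $N$. The relations with $j\geq k$ then eliminate the summands $A_j$ of $N_y$. Those with $j<k$ eliminate the summands $A_j$ of $N_\eta$. The net effect is to add one more direct summand $N$.

Suppose that $X$ is cofibrant, and take $(M_i)$ as in Lemma~\ref{retract}. Put $U_i=\bigcup_{j<i}M_j$. If each $\eta\in M_i\setminus U_i$ had a point of $s_\eta$ outside $U_i$, these points would contradict (b). So some $\eta\in M_i\setminus U_i$ has $s_\eta\subseteq U_i$. By \eqref{relations}, $L$ is then a direct summand of the cokernel of $P(M_i\cap U_i)\to P(M_i)$. The cokernel of a cofibration is cofibrant, so $L$ is cofibrant, a contradiction.
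\end{proof}

For a ring $R$, we take $\Inc'(R)$ to be the class of uncountable cardinals $\kappa$ for which there is a $\kappa$-free, non-projective left $R$-module with $\kappa$ generators. By singular compactness, it contains only regular cardinals \cite[IV.3]{EM}. For regular $\kappa$, such a module is $\kappa$-free when it is the union of a smooth $\kappa$-chain of free submodules with fewer than $\kappa$ generators. The next result answers Problem A.1 in the appendix of \cite{EM}. The new inclusion is $\Inc'(R)\subseteq\Inc(\ZZ)$.

\begin{cor}
If $R$ is not left perfect, then $\Inc'(R)=\Inc(\ZZ)$.
\end{cor}

\begin{proof}
For $\X=\{0\to R\}$, cofibrant means projective. By Bass \cite{B}, some chain $R\to R\to\cdots$ has a non-projective colimit. Apply Theorem~\ref{modules}.
\end{proof}

The next corollary uses chains whose maps need not be injective, over a ring that may have cardinality $\lambda$.

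\begin{cor}
Let $\lambda\notin\Inc(\ZZ)$ and $n<\omega$.
\begin{itemize}
\item[(a)] Let $(R,M)$ be the colimit of a smooth $\lambda$-chain of pairs $(R_\alpha,M_\alpha)$, each consisting of a ring and a module over it, of cardinality less than $\lambda$. If every $M_\alpha$ has projective dimension at most $n$ over $R_\alpha$, then so does $M$ over $R$.
\item[(b)] The union of a smooth $\lambda$-chain of rings of cardinality less than $\lambda$ and left global dimension at most $n$ has left global dimension at most $n$.
\item[(c)] A group of cardinality $\lambda$ has cohomological dimension at most $n$ if all its smaller subgroups do.
\end{itemize}
\end{cor}

\begin{proof}
Let $\Omega(R,M)$ be the kernel of the canonical map $R^{(M)}\to M$. This construction, and its $n$-th iterate, commute with directed colimits of pairs. So the modules $R\otimes_{R_\alpha}\Omega^n(R_\alpha,M_\alpha)$ form a smooth chain of $\lambda$-presentable projective $R$-modules, with colimit $\Omega^n(R,M)$. Theorem~\ref{main} gives (a). For (b), apply (a) to cyclic modules. For (c), apply it to the trivial module over the group ring.
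\end{proof}

For $\lambda\in\Inc(\ZZ)$, part (a) fails already with $R_\alpha=\ZZ$ and $n=0$.

\begin{example}
Let $\mathcal Q$ be a set of countable modules over a countable ring. For each member of $\mathcal Q$ choose an inclusion $K\to F$ with that cokernel, where $F$ is countable and free. The cellular objects for these maps are the $\mathcal Q$-filtered modules \cite{SSt}. So for $\lambda\notin\Inc(\ZZ)$, the union of a smooth $\lambda$-chain of $\mathcal Q$-filtered modules of cardinality less than $\lambda$ is a direct summand of a $\mathcal Q$-filtered module. Nothing is assumed about the quotients in the chain.
\end{example}

\begin{example}
Unital $C^*$-algebras form a locally $\aleph_1$-presentable category. Take as the only cell the map from $\mathbb C$ to the universal algebra on one contraction. The cofibrant objects are the algebras that are projective with respect to surjections. For $\lambda\notin\Inc(\ZZ)$, projectivity therefore passes to the colimit of any smooth $\lambda$-chain of $\lambda$-presentable algebras.
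\end{example}

\begin{example}
Beke and Rosick\'y \cite{BR} ask whether there are almost free, non-free Lie algebras of regular size. Over any field $k$, a non-free Lie algebra of dimension $\lambda$ whose subalgebras of smaller dimension are all free exists if and only if $\lambda\in\Inc(\ZZ)$.

Subalgebras of free Lie algebras are free, by the Shirshov--Witt theorem. Hence so are retracts, and necessity follows from Theorem~\ref{main}. For sufficiency, use the notation of Theorem~\ref{modules}. Let $X$ have generators $w$, $x_{y,j}$, $z_{\eta,j}$ and relations
\[ z_{\eta,j}-[w,z_{\eta,j+1}]=\sum_{i\leq j}x_{y_{\eta,i},\,j}. \]
Let $X_\alpha$ be presented by $w$ and the generators and relations that involve some $\eta<\alpha$. The same elimination as before shows that $X_\alpha$ is free. The maps $X_\alpha\to X$ are injective for a club of $\alpha$, so all subalgebras of $X$ of dimension less than $\lambda$ are free.

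Let $I$ be the augmentation ideal of the enveloping algebra $UX$. Map $UX$ to $k[t]$ by sending $w$ to $t$ and the other generators to $0$. If $X$ were free, then $k[t]\otimes_{UX}I$ would be a free $k[t]$-module. But linearizing the relations shows that it is the direct sum of $k[t]$ and the module \eqref{relations}, with $A_j=k[t]$ and $t_j$ multiplication by $t$. That module is not projective.
\end{example}

\begin{remark}
The bound on the size of the objects in Theorem~\ref{main} is used in an essential way in the proof. We do not know whether, under $\PT(\lambda,\nu^+)$, cofibrant objects of arbitrary size are closed under colimits of smooth $\lambda$-chains.
\end{remark}

\end{document}
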